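# NEARLY TIGHT EXPONENTS FOR SHAPED PARTITION PROBLEMS AND POLYTOPES

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Shaped Partition Problem*, $n$ vectors in $\mathbb R^k$ are divided into $p$ parts, the tuple of part sizes must belong to an arbitrary given set, and a convex function of the part sums is maximized. Hwang, Onn and Rothblum solved it in $O(n^{kp^2})$ operations, and known results on unconstrained partitions reduce the exponent to $D=(k+1)(p-1)-1$. We show that the true exponent is smaller than $D$, but not by much. For fixed $k,p\ge2$ and $\delta>0$, every *Shaped Partition Polytope* has $O(n^{D-1/D+\delta})$ vertices, and the problem is solvable in that many operations. Conversely, some instances have $\Omega(n^{D+1-\sqrt{8(p-1)}})$ vertices and require that many evaluations of the objective. Thus both the vertex count and the oracle complexity have exponent $(k+1)(p-1)-O(\sqrt p)$.

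## 1. Introduction

Let $A$ be a real $k\times n$ matrix with columns $A^1,\dots,A^n$. An ordered partition $\pi=(\pi_1,\dots,\pi_p)$ of $[n]$ has a *shape* $|\pi|=(|\pi_1|,\dots,|\pi_p|)$ and a $k\times p$ matrix $A^\pi$ of part sums. The *Shaped Partition Problem* asks to maximize $C(A^\pi)$, with $C$ convex, over the partitions whose shape lies in a given set $\Lambda$. The maximum is attained at a vertex of the convex hull of their matrices, the *Shaped Partition Polytope*. We fix $k$ and $p$ and study the exponent of $n$.

Hwang, Onn and Rothblum [13] obtained $O(n^{k\binom p2})$ for the number of vertices, $O(n^{k^2p^3})$ for their enumeration, and $O(n^{kp^2})$ for optimization. Their method lists separable partitions, whose number does have an exponent quadratic in $p$ when $k\ge3$ [2]. When all shapes are allowed, Onn and Schulman [17] reduced the exponent to $k(p-1)-1$, and Aviran and Onn [6] gave the lower bound $\Omega(n^{\lfloor (k-1)/2\rfloor p})$. For arbitrary $\Lambda$, Onn and Rothblum [16, §3.2] list [13] as the best result and suggest that a quadratic exponent may be unavoidable.

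Existing tools in fact give a linear exponent. Optimal partitions of a fixed shape are induced by power diagrams [5], so one may append a row of ones to $A$, apply the method of [17], and discard the inadmissible shapes. This gives the exponent
$$D:=(k+1)(p-1)-1;$$
see also the count of power diagrams in [8]. We claim no credit for this bound and regard it as the one to beat. For $k,p\ge2$ and every $\delta>0$ we prove the following.

- **Theorem 4.6:** The Shaped Partition Problem is solvable deterministically in oracle time $O(n^{D-1/D+\delta})$.
- **Theorems 4.4 and 4.5:** Every Shaped Partition Polytope has $O(n^{D-1/D+\delta})$ vertices, and they can be enumerated in the square of that time.

The saving $1/D$ uses the sharp second selection lemma in the recent preprint of Cao, Qi and Wang [9]. The classical version [1] gives the same theorems with a smaller positive saving.

One might expect the true exponent to be close to that of the unconstrained problem, $k(p-1)-1$. It is much larger.

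- **Theorems 2.3 and 4.7:** Some Shaped Partition Polytopes have $\Omega\big(n^{(k+1)(p-1)-\sqrt{8(p-1)}}\big)$ vertices, and every deterministic algorithm needs that many evaluations of $C$.

The coefficient $k+1$ of $p$ is therefore optimal, and the two exponents differ by less than $\sqrt{8(p-1)}$ for every $k$. We do not close this remaining gap. For $k=1$ we determine the order of the vertex count exactly. For $p=2$ we show that its exponent equals that of the classical $j$-set problem in $\mathbb R^k$, so an exact answer for all parameters would settle that problem too.

The upper bound rests on a dichotomy for the weight vector $w$ of an optimal power diagram. Either a few reassignments move $w$ onto one of finitely many fixed hyperplanes, or the direction of $w$ is stable. In the second case the shape nearly minimizes a fixed linear function among nearby admissible shapes. Each case is cheaper, by a power of $n$, than listing all power diagram partitions.

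Section 2 contains the definitions and the constructions. Section 3 proves the geometric lemmas and the dichotomy. Section 4 derives the vertex bound and the algorithms.

## 2. Shaped Partition Problems and Polytopes with Many Vertices

Parts may be empty, and $\pi(i)$ denotes the index of the part containing $i$. A *$\Lambda$-partition* is a partition with $|\pi|\in\Lambda$, where $\Lambda\neq\emptyset$. Put
$$A^\pi=\Big[\sum_{i\in\pi_1}A^i,\dots,\sum_{i\in\pi_p}A^i\Big],\qquad \mathcal P_A^\Lambda=\operatorname{conv}\{A^\pi:|\pi|\in\Lambda\}.$$
As in [13], $\Lambda$ is given by a membership oracle and $C$ by an evaluation oracle, and we count real arithmetic operations and queries. Throughout, $m:=p-1\ge1$, and $v_{k,p}(n)$ is the largest possible number of vertices of $\mathcal P_A^\Lambda$.

If a linear functional of $A^\pi$ is maximized by exactly one $\Lambda$-partition, then the matrix of that partition is a vertex. Distinct partitions of this kind give distinct vertices.

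**Example 2.1. One attribute.** We have $v_{1,p}(n)=\Theta(n^{p-2})$. Sort the entries of $A$. By the rearrangement inequality, every vertex comes from a partition into intervals, described by an order of the parts and cut points $t_1\le\dots\le t_m$. Varying $t_m$ alone gives collinear matrices, at most two of which are vertices. This proves the upper bound.

For the lower bound let $A^i=i$, and admit the $\Omega(n^{m-1})$ shapes whose partial sums satisfy $\sum_{j\le m} t_j=\lfloor mn/2\rfloor$. Given such a shape, with partial sums $\bar t_j$, choose a functional $c$ with $c_{j+1}-c_j=1/(2\bar t_j+1)$. The unique best partition of any admissible shape consists of consecutive intervals. Its value is a constant minus $\frac12\sum_j(t_j-\bar t_j)^2/(2\bar t_j+1)$, which is largest only at $t=\bar t$.

**Example 2.2. Two parts.** A *$j$-set* of a finite point set is a subset of $j$ points cut off by an open halfspace. For $p=2$ and $\Lambda=\{(j,n-j)\}$, every $j$-set of the columns gives a different vertex. Hence $v_{k,2}(n)$ is at least the maximum number of $j$-sets of $n$ points in $\mathbb R^k$.

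From now on $k\ge2$. The next construction places small clusters of points on the walls of a fixed diagram, in the spirit of [2]. A few degrees of freedom move no wall through any cluster, and we use them to select the shape. The shapes encode lattice points of a paraboloid, a standard extremal example for Andrews' theorem [3].

**Theorem 2.3.** *We have $v_{k,p}(n)=\Omega(n^{km-1})$, and for every integer $b$ with $1\le b\le m/2$,*
$$v_{k,p}(n)=\Omega\big(n^{(k+1)m-2b-\lceil m/b\rceil+1}\big).$$
*In particular, $v_{k,p}(n)=\Omega(n^{(k+1)m-\sqrt{8m}})$.*

*Proof.* Split $[m]$ into $q=\lceil m/b\rceil-1$ blocks of consecutive integers, of sizes $s_1,\dots,s_{q-1}\le b$ and $s_q=2b$. Let $h(j)$ be the block containing $j$, and let $N$ be a large integer. In each block give the successive indices $j$ the offsets $\omega_j=1,\ 1+N^{-1},\ 1+N^{-2},\dots$.

*The diagram.* Take distinct unit vectors $u_1,\dots,u_m\in\mathbb R^k$ in order along a quarter circle, and put $u_p=0$. Let $f_j(a)=u_j\cdot a-\omega_j$ for $j\le m$. The polyhedron $\{f_1,\dots,f_m\le0\}$ has a facet on each hyperplane $f_j=0$, and consecutive facets meet in a ridge. Indeed, this holds when all offsets are $1$ and persists for large $N$. Choose *sites* $a_e$, each with a type, as follows.

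- For each $j\le m$, take $k$ affinely independent points of type $(j,p)$ in the relative interior of the $j$th facet.
- Whenever $j$ and $j+1$ share a block, take one point of type $(j,j+1)$ just outside their ridge, at which $f_j=f_{j+1}>0$ and all other $f_l$, $l\le m$, are negative.

There are $(k+1)m-q$ sites, and they have two properties.

(P1) For $t\in\mathbb R^q_{>0}$ put $f^t_j=t_{h(j)}f_j$ and $f_p^t=0$. At a site of type $(j,l)$, the maximum of $f_1^t,\dots,f_p^t$ is attained exactly by $j$ and $l$.

(P2) There are affine functions $g_1,\dots,g_m$ and $g_p=0$ for which the differences $g_j(a_e)-g_l(a_e)$, one for each site $e$ of type $(j,l)$, take any prescribed values.

Property (P1) is immediate. For (P2), choose $g_1,g_2,\dots$ in turn. Each $g_j$ is prescribed at $k$ affinely independent points of the hyperplane $f_j=0$ and at no more than one point off it.

*The columns.* For each $j\le m$ call one site of type $(j,p)$ *adjustable*. Put $N_e=(m+k+2)N$ for adjustable sites and $N_e=N$ for the others. A site of type $(j,l)$ contributes the columns
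$$a_e+\epsilon i\,(u_l-u_j),\qquad i=1,\dots,N_e,$$
where $\epsilon>0$ is chosen last. Add zero columns up to a total of $n$; we may take $N=\Theta(n)$. For integers $0\le x_e\le N_e$, let $\pi^x$ put the first $x_e$ columns of site $e$ in part $j$, its other columns in part $l$, and the added zero columns in part $p$.

*The shapes.* In a block of size $s$, encode an integer $\xi=\sum_{a=0}^{s-1}d_aN^{s-1-a}$, with digits $0\le d_a<N$, by
$$(\nu_j)_{j\text{ in the block}}=(d_0-d_1-\dots-d_{s-1},\ d_1,\dots,d_{s-1}).$$
The sum of $\omega_j\nu_j$ over the block is then $N^{1-s}\xi$. Choose any integers $1\le\xi_h\le N^{s_h}/\sqrt q$ for $h<q$, and put
$$\xi_q=N^{2b}-1-\sum_{h<q}\xi_h^2\ \ge 0 .$$
Encode $\xi_h$ in block $h$, set $\lambda_j=(m+k+1)N+\nu_j$ for $j\le m$, and let $\lambda_p=n-\sum_{j\le m}\lambda_j$. These $\Omega(N^{m-2b})$ shapes form $\Lambda$.

The nonadjustable sites contribute between $0$ and $(k+1)N$ columns to part $j\le m$, and $-mN\le\nu_j\le N$. So every choice of the $km-q$ nonadjustable coordinates of $x$ can be completed to give any shape in $\Lambda$. Hence $\Omega(N^{km-q+m-2b})$ of the $\pi^x$ are $\Lambda$-partitions.

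*The vertices.* Let $\pi^x$ have shape $\lambda\in\Lambda$, with parameters $\bar\xi_h$. Put $t_h=2\bar\xi_hN^{s_h-1}$ for $h<q$, and $t_q=N^{2b-1}$. For $\mu\in\Lambda$ with parameters $\xi_h$,
$$\sum_jf_j^t(0)\mu_j=\text{const}+\sum_{h<q}(\xi_h-\bar\xi_h)^2,$$
which is minimized only by $\mu=\lambda$.

For a site of type $(j,l)$ let $\kappa_e=t_{h(j)}\|u_l-u_j\|^2$. By (P2), choose $g$ with $g_j(a_e)-g_l(a_e)=(x_e+\frac12)\kappa_e$ at every site. Put $F=f^t+\epsilon g$. At the $i$th column of site $e$,
$$F_j-F_l=\epsilon\kappa_e(x_e+\tfrac12-i)+O(\epsilon^2).$$
Together with (P1), this shows that for small $\epsilon$ the partition $\pi^x$ sends every column to the unique largest $F_j$. Also $\lambda$ still minimizes $\sum_jF_j(0)\mu_j$ over $\Lambda$. The expression
$$\sum_iF_{\pi(i)}(A^i)-\sum_jF_j(0)|\pi_j|$$
is a linear functional of $A^\pi$, and $\pi^x$ is its only maximizer among $\Lambda$-partitions. There are finitely many $x$, so one $\epsilon$ serves for all. This proves the displayed bound.

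The same argument with one block and the single shape given by $\nu=0$ yields $\Omega(n^{km-1})$. This implies the last assertion when $m=1$. For $m\ge2$, let $b$ be the integer nearest to $\sqrt{m/2}$. Then $1\le b\le m/2$, and
$$2b+q\le 2b+\frac{m-1}b=\sqrt{8m}+\frac{2(b-\sqrt{m/2})^2-1}{b}<\sqrt{8m}.\qquad\square$$

## 3. Preparation

We use three known results.

**(S) Second selection lemma** ([1]; see [14, Ch. 9]). There is $\sigma\ge2$, depending only on $D$, such that the following holds for $2\le s\le D$. Among any $\alpha n^s$ full-dimensional simplices spanned by at most $n$ points in general position in $\mathbb R^{s-1}$, at least $\Omega(\alpha^\sigma n^s)-O(n^{s-1})$ share an interior point. By [9, Theorem 1.1] and the elementary case $s=2$, one may take $\sigma=D$.

**(Z) Single cell theorem** [4]. One cell in an arrangement of $N$ simplices of dimension $D-1$ in $\mathbb R^D$ is bounded by $O(N^{D-1}\log N)$ faces.

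**(N) Nets and approximations.** Consider a family of subsets of $[n]$, called *ranges*, whose traces on any $N$ elements can be listed in time $N^{O(1)}$. With probability at least $1/2$, a sample of $c_1r\log r$ independent uniform elements meets every range of size greater than $n/r$, where $c_1$ is a sufficiently large constant [12]. For fixed $r$ one can also compute deterministically, in time $O(n)$, a *$1/r$-approximation* of bounded size [10]. This is a subset in which every range has its true density up to an error of $1/r$.

A *system* of $n$ *items* on $\mathbb R^s$ is a family of affine functions $\psi_{ij}$, $i\in[n]$, $j\in[p]$. Let $M_i(z)$ be the set of $j$ maximizing $\psi_{ij}(z)$. A point $z$ is *strict* if all $M_i(z)$ are singletons, and it then *induces* a partition. A *tie* consists of an item $i$ and two parts $j,l$. Its *wall* is the polyhedron $\{z:j,l\in M_i(z)\}$.

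The system is *simple* if, at every $z$, the gradients of the functions $\psi_{ij}-\psi_{i,\min M_i(z)}$, with $j\in M_i(z)$ and $j\ne\min M_i(z)$, are linearly independent. This holds whenever the constant terms avoid finitely many hyperplanes, and it is inherited by subsets of items. A *corner* of a simple system is a point where exactly $s$ items are tied. Each of them has two maximizers, and these $s$ ties determine the corner. Define a pseudometric by
$$d(z,z')=|\{i:M_i(z)\neq M_i(z')\}|.$$

A system on $\mathbb R^D=\mathbb R^{D-m}\times\mathbb R^m$ is *weighted* if
$$\psi_{ij}(y,w)=\phi_{ij}(y)+w_j,\qquad w_p:=0.$$
A *direction* is a vector $\theta\in\mathbb R^p$ with $\theta_p=0$ and $\|\theta\|_\infty=1$. Its *level* function is
$$L_\theta(z)=\sum_i\min\{\theta_j:j\in M_i(z)\}.$$
If $z$ induces $\pi$, then $L_\theta(z)=\theta\cdot|\pi|$. Moreover, $|L_\theta(z)-L_\theta(z')|\le2d(z,z')$.

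The first lemma adapts the scheme of Bárány, Füredi and Lovász [7] for halving planes, which combines Lovász's stabbing bound with point selection. It is essential that the constant does not depend on $\theta$.

**Lemma 3.1.** *In a simple weighted system, the number of corners with $L_\theta$ in a given interval of length $t\ge1$ is $O(n^D(t/n)^{1/\sigma})$, uniformly over all directions $\theta$.*

*Proof.* Assume $t\le n$ and write $L=L_\theta$. Order the parts by decreasing $\theta_j$. Some proper initial segment $J$ satisfies $\theta_j-\theta_l\ge1/m$ for all $j\in J$ and $l\notin J$. Write each tie as $e=(i,j,l)$ with $j$ before $l$, and put
$$\nu_e=\nabla(\psi_{ij}-\psi_{il}),\qquad \omega_e=\theta_j-\theta_l\in[0,2].$$
Call $e$ *heavy* if $j\in J$ and $l\notin J$. Raising the weights in $J$ relative to the others defines a vector $v$ with $\nu_e\cdot v=1$ for heavy ties and $\nu_e\cdot v=0$ for all others.

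The gradients at a corner span $\mathbb R^D$, so a corner has some number $s\ge1$ of heavy ties. Fix $s$ and the other $D-s$ ties, in one of $O(n^{D-s})$ ways. These ties define an $s$-flat parallel to $v$, and their items contribute a constant to the level of the corners concerned. Restrict the remaining items to this flat. It suffices to show that the restricted system has $O(n^s(t/n)^{1/\sigma})$ corners with only heavy ties and with level in a given interval $I$ of length $t$. Call these the *counted* corners.

Counted corners survive small perturbations with the same ties and levels. So we may perturb the restricted functions, keeping their derivatives along $v$, until the system is simple and any $s$ heavy gradients from distinct items are independent. If $s=1$, each corner passed in direction $v$ raises the level by at least $1/m$, and the count is $O(t)$. Assume $s\ge2$.

Let $\chi$ be the indicator function of $I+[0,2s]$. Give each corner $z$, with tie set $T$, the mass
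$$W(T)=\int_{\prod_{e\in T}[0,\omega_e]}\chi\Big(L(z)+\sum_{e\in T}u_e\Big)\,du\ \ge0.$$
Counted corners have mass at least $m^{-s}$. Let $K_T$ be the cone generated by the $\nu_e$, $e\in T$. We claim that for generic $\zeta\in\mathbb R^s$,
$$\sum_{T:\ \zeta\in K_T}W(T)=O(tn^{s-1}),\tag{1}$$
where the sum runs over all corners.

Join $\zeta$ by a segment to a generic $\zeta'$ with $\zeta'\cdot v<0$. No cone $K_T$ contains $\zeta'$. Counting exits from and entries into the cones, we can rewrite the left side of (1) as
$$\sum_R\ \sum_e\pm W(R\cup\{e\}).$$
Here $R$ runs over the sets of $s-1$ ties of a corner such that the segment crosses $K_R$, and $e$ runs over the ties completing $R$ to a corner. The sign is positive exactly when $\nu_e$ and $\zeta$ lie on the same side of the span of $K_R$.

Fix $R$. The points where its items have exactly the prescribed pairs of maximizers form an open interval on a line. Traverse this interval in the direction in which $\zeta\cdot z$ increases. The level changes only at the corners $z$ with tie sets $R\cup\{e\}$. It changes from $L(z)$ to $L(z)+\omega_e$ when the sign above is positive, and in the opposite way otherwise. Put
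$$G(x)=\int_{\prod_{e\in R}[0,\omega_e]}\int_{-\infty}^{x+\sum_{e\in R}u_e}\chi(\xi)\,d\xi\,du .$$
Then $W(R\cup\{e\})=G(L(z)+\omega_e)-G(L(z))$. The inner sum therefore telescopes to a difference of two values of $G$. Since $0\le G\le2^{s-1}(t+2s)$ and there are $O(n^{s-1})$ sets $R$, this proves (1).

Suppose there are $\alpha n^s$ counted corners. By averaging, we can select one heavy tie for each item so that at least $p^{-2s}\alpha n^s$ counted corners use only selected ties. The selected gradients are in general position in the hyperplane $\nu\cdot v=1$, and these corners give distinct simplices there. By (S) and (1), $\alpha^\sigma n^s=O(tn^{s-1})$, as required. $\square$

The next proof uses the sampling method of Clarkson and Shor [11].

**Lemma 3.2.** *Let $\Gamma$ be a hyperplane and $1\le g\le n$. A simple system on $\mathbb R^D$ has $O(gn^{D-1}\log(2n/g))$ corners $z$ with $d(z,\Gamma)\le g$.*

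*Proof.* For each such corner $z$ choose $z^*\in\Gamma$ with $d(z,z^*)\le g$. Move $\Gamma$ and the points $z^*$ slightly, so that $\Gamma$ contains no corner and no $z^*$ lies on a hyperplane spanned by a wall. Distances increase by at most $D$. The half-open segment $(z,z^*]$ avoids the $D$ walls through $z$. It also avoids all walls of items with $M_i(z)=M_i(z^*)$. Hence it meets $O(g)$ walls.

Sample each wall independently with probability $1/(2g)$. With probability $\Omega(g^{-D})$, the walls through $z$ are sampled and those meeting $(z,z^*]$ are not. In that case call $z$ *visible*.

Clip the $N$ sampled walls to a large cube, remove from them a thin slab around $\Gamma$ containing no corner, and triangulate them generically into $O(N)$ simplices. Every visible corner is now a vertex of the single cell containing the slab. It is a transversal crossing of relative interiors, so this remains true after shrinking the simplices slightly and putting them in general position. By (Z), the expected number of visible corners is $O((n/g)^{D-1}\log(2n/g))$. Multiplying by $O(g^D)$ gives the result. $\square$

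An item $i$ is *settled* on a simplex if some $j$ belongs to $M_i(z)$ at all vertices of the simplex. Every strict point of the simplex then assigns $i$ to $j$. The other items are *active*. The following lemma is a cutting construction in the style of [11].

**Lemma 3.3.** *Fix $c\ge1$ and an integer $r\ge2$. Given a simple weighted system with $n\ge4r$, a box $\mathcal B\subset\mathbb R^D$, and one of the sets $S$ below, one can compute in $O_r(n)$ operations simplices covering $S\cap\mathcal B$, each with at most $n/r$ active items. Their number is*

- (a) $O(r^{D-1/\sigma}\log^Dr)$ *for* $S=\{z:|L_\theta(z)-\tau|\le cn/r\}$, *with $\theta$ a direction and $\tau\in\mathbb R$;*
- (b) $O(r^{D-1}\log^{D+1}r)$ *for* $S=\{z:d(z,\Gamma)\le cn/r\}$, *with $\Gamma$ a hyperplane;*
- (c) $O(r^D\log^Dr)$ *for* $S=\mathbb R^D$.

*The constants in (a)–(c) depend only on $D$, $p$ and $c$.*

*Proof.* Given points $z_0,\dots,z_D$, the *type* of item $i$ is $(M_i(z_0),\dots,M_i(z_D))$. Take as ranges the sets of items whose type belongs to a prescribed set. Their traces on any $N$ items can be listed in time $N^{O(1)}$ from the arrangement of tie hyperplanes, so (N) applies. The active items of a simplex form a range.

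We first prove existence, assuming only $n\ge r$. By Lemmas 3.1 and 3.2, there are $O(\beta n^D)$ corners within distance $n/r+2D$ of $S$. Here $\beta$ is $r^{-1/\sigma}$, $r^{-1}\log r$ and $1$ in the three cases.

Draw $\rho=\lceil c_1r\log r\rceil$ random items. They divide $\mathcal B$ into convex polytopes, on each of which all sampled items are settled. By (N), with probability at least $1/2$, every simplex contained in one of these polytopes, degenerate or not, has at most $n/r$ active items. In that event any two points of one polytope are at distance at most $n/r+2D$, since at most $D$ items are tied at each point.

Keep the polytopes meeting $S$. Each of their vertices is of one of two kinds:

- a corner within distance $n/r+2D$ of $S$ whose $D$ tied items were all sampled;
- a point determined by facets of $\mathcal B$ and the ties of fewer than $D$ sampled items.

The expected number of corners of the first kind is $O(\beta\rho^D)$, and there are $O(\rho^{D-1})$ points of the second kind. By simplicity, each vertex belongs to $O(1)$ flags of the polytopes. A pulling triangulation uses no new vertices and has no more simplices than there are flags. So for some sample it has $O(\beta\rho^D+\rho^{D-1})$ simplices, each with at most $n/r$ active items.

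For the algorithm, compute a $1/(4r)$-approximation $Y$ of the items. Singletons are ranges, as one sees by taking $z_0$ generic on a wall, so $|Y|\ge2r$. Distances and levels, divided by the number of items, differ by $O(1/r)$ between $Y$ and the full system. Hence $S$ lies in a set $S'$ of the same kind for $Y$, with $\tau$ rescaled and a larger constant $c$.

Apply the existence statement to $Y$ and $S'$, with $2r$ in place of $r$. Since $Y$ has bounded size, a suitable cover can be found in constant time by trying all its subsets. In the full system, each simplex has an active fraction of at most $1/(2r)+1/(4r)$. $\square$

We now bring in the shapes. For a weighted system put $\Phi_\pi(y)=\sum_i\phi_{i,\pi(i)}(y)$. Call $y$ *regular* if the values $\Phi_\pi(y)$ are pairwise distinct over all partitions. Fix a regular $y$, and let $\pi^\lambda$ maximize $\Phi_\pi(y)$ among the partitions of shape $\lambda$. Let $B$ exceed all $|\phi_{ij}(y)-\phi_{il}(y)|$. Part (i) of the next lemma is the usual duality for assignments; compare [5].

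**Lemma 3.4.**

- (i) *Each $\pi^\lambda$ is induced by a strict point $z^\lambda=(y,w^\lambda)$ with $\|w^\lambda\|_\infty\le pB$.*
- (ii) *Every point of the segment $[z^\lambda,z^\mu]$ is within distance $m\|\lambda-\mu\|_1/2$ of $z^\lambda$.*
- (iii) *If $\Phi_{\pi^\lambda}(y)\ge\Phi_{\pi^\mu}(y)$, then $w^\mu\cdot(\lambda-\mu)\le0$.*

*Proof.* (i) Give the arc $j\to l$ the length $c_{jl}=\min_{i\in\pi^\lambda_j}(\phi_{ij}(y)-\phi_{il}(y))$, or $c_{jl}=pB$ if $\pi_j^\lambda$ is empty. A simple cycle through an empty part has positive length. So does any other simple cycle, because its length is the loss in a cyclic exchange of items. Hence the inequalities $w_l-w_j<c_{jl}$ have a solution with $w_p=0$, which is as required.

(ii) If an item lies in part $j$ of $\pi^\lambda$ and in part $l\ne j$ of $\pi^\mu$, then $(w^\mu-w^\lambda)_l>(w^\mu-w^\lambda)_j$. The moved items therefore form an acyclic flow. It decomposes into $\|\lambda-\mu\|_1/2$ paths, each with at most $m$ arcs. Every other item keeps its unique maximizer along the segment.

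(iii) Since $z^\mu$ induces $\pi^\mu$, we have $\Phi_{\pi^\mu}(y)+w^\mu\cdot\mu\ge\Phi_{\pi^\lambda}(y)+w^\mu\cdot\lambda$. $\square$

Our last lemma in this section is the dichotomy announced in the introduction.

**Lemma 3.5.** *For each positive integer $r$ there are a finite set $\mathcal G$ of hyperplanes and a finite set $\Theta$ of directions, independent of the system, with the following property. Suppose $\pi^\lambda$ maximizes $\Phi_\pi(y)$ over the $\Lambda$-partitions, and let $g\ge0$. Then either $d(z^\lambda,\Gamma)\le g$ for some $\Gamma\in\mathcal G$, or some $\theta\in\Theta$ satisfies*
$$\theta\cdot(\lambda-\mu)\le\frac{\|\lambda-\mu\|_1}r\qquad\text{for all }\mu\in\Lambda\text{ with }\|\lambda-\mu\|_1\le\frac{2g}m .$$

*Proof.* Let $\mathcal G$ consist of the hyperplanes $w_j=0$ for $j\le m$, and $w_j=(a/r)w_l$ for distinct $j,l\le m$ and integers $|a|\le r$. On each open chamber, the coordinate of $w$ of largest absolute value is fixed, and so is its sign. Each coordinate of $w/\|w\|_\infty$ varies there by at most $1/r$. Let $\Theta$ contain one direction from each chamber.

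Suppose the first alternative fails, and let $\theta$ represent the chamber of $w^\lambda$. For $\mu$ as in the statement, Lemma 3.4(ii) shows that $[z^\lambda,z^\mu]$ avoids all of $\mathcal G$. So $w^\mu$ lies in the same chamber, and Lemma 3.4(iii) gives
$$\theta\cdot(\lambda-\mu)\le\Big(\theta-\frac{w^\mu}{\|w^\mu\|_\infty}\Big)\cdot(\lambda-\mu)\le\frac{\|\lambda-\mu\|_1}r.\qquad\square$$

## 4. Vertex Enumeration and Optimization

Fix $\delta>0$ and put
$$\gamma=D-1/\sigma+\delta .$$
Since $k\ge2$, we have $m\le D-1<\gamma$.

An *instance* is a simple weighted system together with an explicit list $\Lambda$ of shapes. Throughout the recursion we use one box $\mathcal B=[-1,1]^{D-m}\times[-pB,pB]^m$, with $B$ valid for all $y\in[-1,1]^{D-m}$.

A simplex $\Delta$ defines a *child* instance. Its items are the active ones. Its shapes are the nonnegative vectors $\mu-\lambda^\Delta$ with $\mu\in\Lambda$, where $\lambda^\Delta$ counts the settled items in each part. A child is computed in $O(n^m)$ operations.

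The procedures below list partitions implicitly. A listed partition is specified by its path in the recursion tree, where the settled items are stored, and its assignment at the leaf.

Given $r$ and a direction $\theta$, call a $\Lambda$-partition $\pi$ *$\theta$-good* if it is induced by a strict point of $\mathcal B$ and
$$\theta\cdot(|\pi|-\mu)\le\big\||\pi|-\mu\big\|_1/r\qquad\text{for all }\mu\in\Lambda .$$

**Lemma 4.1.** *There is a constant $r\ge3$ such that, for every instance and direction $\theta$, a list of $\Lambda$-partitions containing all $\theta$-good ones can be produced in $O(n^\gamma)$ operations.*

*Proof.* Choose $r$ so large that Lemma 3.3(a), with $c=2$, gives at most $r^\gamma/2$ simplices. If $\Lambda$ is empty, stop. If $n<4r$, list all $\Lambda$-partitions.

Otherwise compute $\tau=\min_{\mu\in\Lambda}\theta\cdot\mu$. A strict point inducing a $\theta$-good partition has level in $[\tau,\tau+2n/r]$. So it lies in one of the simplices of Lemma 3.3(a), and the restriction of the partition to the active items is $\theta$-good in that child. Recurse on all these children. The worst-case cost for at most $n$ items satisfies
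$$P(n)\le\tfrac12r^\gamma P(n/r)+O(n^m),$$
so $P(n)=O(n^\gamma)$. $\square$

Call a $\Lambda$-partition *optimal* if it maximizes $\Phi_\pi(y)$ over the $\Lambda$-partitions for some regular $y\in[-1,1]^{D-m}$.

**Lemma 4.2.** *A list of $\Lambda$-partitions containing all optimal ones can be produced in $O(n^\gamma)$ operations.*

*Proof.* Take $r$ from Lemma 4.1, and then $\mathcal G$ and $\Theta$ from Lemma 3.5. Since $\gamma>D-1$, we can choose a constant $R$ so large that Lemma 3.3(b), with parameter $R$ and $c=m$, gives at most $R^\gamma/2$ simplices in total for all $\Gamma\in\mathcal G$. If $n<4R$, list all $\Lambda$-partitions. Otherwise do both of the following.

1. Recurse on the children given by these simplices.
2. Apply Lemma 3.3(c) with parameter $R$. Run Lemma 4.1 on every resulting child, for every $\theta\in\Theta$.

Let $\pi^\lambda$ be optimal at $y$. Its point $z^\lambda$ lies in $\mathcal B$. Apply Lemma 3.5 with $g=mn/R$.

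In the first alternative, $z^\lambda$ lies in a simplex of step 1. The restriction of $\pi^\lambda$ is optimal in that child, at the same $y$.

In the second alternative, take a simplex of step 2 containing $z^\lambda$. Its child has at most $n/R$ items, so any two of the child's shapes are at $\ell_1$-distance at most $2n/R=2g/m$. The restriction of $\pi^\lambda$ is therefore $\theta$-good in that child for some $\theta\in\Theta$.

In both cases $\pi^\lambda$ is listed. Step 2 makes a bounded number of calls, so the cost satisfies
$$U(n)\le\tfrac12R^\gamma U(n/R)+O(n^\gamma).\tag{2}$$
Hence $U(n)=O(n^\gamma)$. $\square$

**Lemma 4.3.** *Given $A$ and an oracle for $\Lambda$, one can list $O(n^\gamma)$ $\Lambda$-partitions, together with their matrices, so that every vertex of $\mathcal P_A^\Lambda$ occurs among the matrices. This takes $O(n^\gamma)$ operations and queries.*

*Proof.* Obtain $\Lambda$ explicitly with $O(n^m)$ queries. All matrices $A^\pi$ have the same sum of columns. So it suffices to consider linear functionals $H\in\mathbb R^{k\times p}$ with $H^p=0$, which we regard as points of $\mathbb R^{km}$.

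Parametrize each of the $2km$ facets of the cube $[-1,1]^{km}$ as $H(y)$, with $y\in[-1,1]^{km-1}$. Note that $km-1=D-m$. For each facet define a weighted system by
$$\phi_{ij}(y)=H^j(y)\cdot A^i+\varepsilon_{ij}.$$
Choose the constants $\varepsilon_{ij}$ small and generic, so that the systems are simple and the functions $\Phi_\pi$ are pairwise distinct. Regular points are then dense. We may take $B=1+2\max_i\|A^i\|_1$.

The functionals maximized only at a given vertex $X$ form a nonempty open cone, which meets some facet of the cube in a relatively open set. For sufficiently small $\varepsilon_{ij}$, there is therefore an open set of $y$ on which every $\Lambda$-partition maximizing $\Phi_\pi(y)$ has $A^\pi=X$. So $X$ is the matrix of an optimal partition of one of the $2km$ instances.

Apply Lemma 4.2 to each instance. Carry the part sums of the settled columns down the recursion, at a cost linear in the number of items at each node. Every listed matrix is then available in constant additional time.

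The $\varepsilon_{ij}$ need not be computed: treat them as successively smaller positive infinitesimals. Children retain their original functions and the original box, so every geometric test is the sign of a polynomial of bounded degree in boundedly many data and infinitesimals. Such a sign is found in constant time. The finitely many tests have the same outcomes for suitable real values of the $\varepsilon_{ij}$. $\square$

**Theorem 4.4.** *For fixed $k,p\ge2$ and $\delta>0$, we have $v_{k,p}(n)=O(n^{D-1/\sigma+\delta})$, where one may take $\sigma=D$. Moreover, if $n$ points in $\mathbb R^k$ always have $O(n^\kappa)$ $j$-sets, uniformly in $j$, then $v_{k,2}(n)=O(n^{\kappa+\delta})$.*

*Proof.* The first assertion follows from Lemma 4.3.

For the second, let $p=2$, so that $D=k$ and $\theta=(\pm1,0)$. Since $r\ge3$, all $\theta$-good partitions of an instance have the same shape, namely the one minimizing $\theta\cdot\mu$. Write $\phi_{i1}(y)-\phi_{i2}(y)=a_i\cdot y+b_i$. The first part of an induced partition is cut off by a halfspace from the distinct points $(a_i,b_i)\in\mathbb R^k$. So an instance has $O(n^\kappa)$ $\theta$-good partitions.

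Necessarily $\kappa\ge k-1$, because $n$ points in general position have $\Theta(n^k)$ subsets cut off by halfspaces. The proof of Lemma 4.2, read as a count of optimal partitions, now gives (2) with $\kappa+\delta$ in place of $\gamma$. $\square$

Together with Example 2.2, this shows that $v_{k,2}(n)$ has exactly the exponent of the $j$-set problem in $\mathbb R^k$.

**Theorem 4.5.** *For fixed $k,p\ge2$, the vertices of $\mathcal P_A^\Lambda$ can be enumerated in $O(n^{2\gamma})$ operations and queries.*

*Proof.* Remove repetitions from the matrices of Lemma 4.3. A remaining matrix is a vertex exactly when a hyperplane strictly separates it from the others. This is a linear program in fixed dimension with $O(n^\gamma)$ constraints, solvable in linear time [15]. $\square$

**Theorem 4.6.** *For fixed $k,p\ge2$ and $\delta>0$, the Shaped Partition Problem, with $\Lambda$ and $C$ given by oracles, is solvable deterministically in $O(n^{D-1/\sigma+\delta})$ arithmetic operations and queries, where one may take $\sigma=D$. For rational $A$ and oracle answers of polynomially bounded length, the algorithm is strongly polynomial.*

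*Proof.* Evaluate $C$ at the matrices of Lemma 4.3. By convexity the best of them is optimal, and its partition is written out in $O(n)$ further steps. The numbers computed from $A$ are sums of its entries or rational functions of bounded degree in boundedly many of its entries, so their length is polynomially bounded. The answers of the oracle for $C$ are only compared with one another. $\square$

Finally, the lower bound for vertices is also a lower bound for optimization.

**Theorem 4.7.** *If $\mathcal P_A^\Lambda$ has $V$ vertices, then every deterministic algorithm for the corresponding Shaped Partition Problem evaluates some convex $C$ at least $V-1$ times, even if it may query arbitrary matrices. Hence, for $k,p\ge2$, the worst case requires $\Omega\big(n^{(k+1)(p-1)-\sqrt{8(p-1)}}\big)$ evaluations.*

*Proof.* Let $C_0$ be the Euclidean distance to $\mathcal P_A^\Lambda$. For each vertex $X$, choose $H_X$ of norm $1/2$ that is maximized over the polytope only at $X$. For $\eta>0$ put
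$$C_X(Y)=\max\{C_0(Y),\ \langle H_X,Y-X\rangle+\eta\}.$$
This function is convex, and $X$ is its only maximizer on the polytope. Suppose $C_X(Y)\ne C_0(Y)$, and let $Y'$ be the point of the polytope nearest to $Y$. Then
$$\tfrac12\|Y-Y'\|+\langle H_X,X-Y'\rangle<\eta .$$
Both terms are nonnegative, so the set $\{C_X\neq C_0\}$ shrinks to $X$ as $\eta\to0$. For small $\eta$ these $V$ sets are pairwise disjoint.

If the algorithm makes fewer than $V-1$ evaluations on $C_0$, it misses two of these sets. It then returns the same partition for two objectives with different unique optimal matrices, which is impossible. The last assertion follows from Theorem 2.3. $\square$
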